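\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\w}{\mathrm{w}}

\begin{document}

\title{Algorithms for the ferromagnetic Potts model on expanders at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\eta>1$ there is a constant $q_0$ such that, for all $d\ge3$, all real $q\ge q_0$ and all temperatures, the ferromagnetic Potts (random cluster) partition function has a fully polynomial-time approximation scheme on $d$-regular graphs with edge expansion $\eta$. There is also a polynomial-time sampler. Carlson, Davies, Fraiman, Kolla, Potukuchi and Yap proved this for $\eta=2$, large $d$ and integer $q\ge d^c$, at temperatures bounded away from the order-disorder threshold.

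Neither remaining hypothesis can be dropped unless \#BIS is tractable: the problem is \#BIS-hard at some temperatures when $\eta<1$ and $q$ is large, and also when $\eta=2$ and $q=3$. In place of the cluster expansion we use an algorithm that needs only monotonicity and exponential tails for cluster sizes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph, let $q\ge1$ and $\beta>0$ be real, and put $x=e^\beta-1$. The random cluster model gives each $F\subseteq E$ a probability proportional to its term in
\[ Z_G(q,\beta)=\sum_{F\subseteq E}q^{c(F)}x^{|F|}, \]
where $c(F)$ counts the components, or \emph{clusters}, of $(V,F)$. For integer $q$ this is the partition function of the ferromagnetic $q$-color Potts model, and coloring the clusters uniformly at random produces a Potts sample. Galanis, \v{S}tefankovi\v{c}, Vigoda and Yang~\cite{GSVY} proved that for integers $q,d\ge3$, approximating $Z_G(q,\beta)$ on graphs of maximum degree $d$ is \#BIS-hard whenever $\beta$ exceeds the order-disorder threshold
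\[ \beta_o(q,d)=\ln\frac{q-2}{(q-1)^{1-2/d}-1}. \]

Expansion can remove this hardness. Write $b(A)$ for the number of edges with exactly one end in $A$, and call an $n$-vertex graph an \emph{$\eta$-expander} if $b(A)\ge\eta|A|$ whenever $|A|\le n/2$. Carlson, Davies, Fraiman, Kolla, Potukuchi and Yap~\cite{CDF} gave counting and sampling algorithms for $d$-regular $2$-expanders and triangle-free $1$-expanders, provided that $d\ge d_0(\eps)$, that $q\ge d^c$ is an integer, and that $\beta\notin((1-\eps)\beta_o,(1+\eps)\beta_o)$. They asked whether the gap around $\beta_o$ can be closed without increasing $q$, whether $q$ may be real, and whether all $d,q\ge3$ can be reached. We answer the first two questions affirmatively. The answer to the third is yes for $d$ and, assuming that \#BIS is hard, no for $q$.

\subsection{Our results}

For $0<\eps\le1/3$, let $\cG(d,\eps)$ be the class of $d$-regular graphs in which
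\begin{equation}\label{eq:exp}
b(A)\ge\max\{\eps|A|,\,(1+\eps)d\}\qquad\text{whenever }2\le|A|\le n/2 .
\end{equation}
For $d\ge3$ this class contains all $d$-regular $(1+\eps)$-expanders, since $b(A)\ge|A|(d+1-|A|)\ge2d-2$ for $2\le|A|<d$. It also contains the triangle-free $1$-expanders, where Mantel's theorem gives $b(A)\ge d|A|-|A|^2/2\ge2d-2$ for $2\le|A|\le2d-2$.

An \emph{FPTAS} is a deterministic algorithm achieving relative error $\delta$ in time polynomial in $n$ and $1/\delta$. A \emph{polynomial-time sampling scheme} achieves total variation distance $\delta$ in such time. The parameters $d,q,\beta$ are fixed computable constants.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/3]$ there is $q_0=q_0(\eps)$ such that for all $d\ge3$, all real $q\ge q_0$ and all $\beta>0$, there exist
\begin{enumerate}
\item an FPTAS for $Z_G(q,\beta)$, and
\item a polynomial-time sampling scheme for the random cluster model, and for the Potts model if $q$ is an integer,
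\end{enumerate}
for $G\in\cG(d,\eps)$. The same holds for $2\le q<q_0$ when $\beta\ge3\ln(q_0)/d$.
\end{theorem}

Taking $\eps=1/3$ covers both graph classes of~\cite{CDF} with an absolute constant $q_0$. The exponent in our running time depends on $d$, as it does in~\cite{CDF}, but we have not optimized it, and our constant factors grow quickly with $d$.

One would like to drop the lower bound on $q$ and allow any positive expansion. Our second result shows that neither is possible unless \#BIS has a fully polynomial-time randomized approximation scheme (FPRAS). In particular, $\eta=1$ is the threshold for all-temperature algorithms at large $q$.

\begin{theorem}\label{thm:hard}
Approximating $Z_G(q,\beta)$ on $d$-regular $\eta$-expanders is \#BIS-hard in each of the following cases.
\begin{enumerate}
\item[(a)] $0<\eta<1$, the integer $q$ and the odd integer $d$ are large in terms of $\eta$, and $\beta=(2+c)\ln(q)/d$ for a suitable $c=c(\eta)>0$.
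\item[(b)] $\eta=2$, $q=3$, $d$ is a large odd integer, and $\beta=2.8/d$.
\end{enumerate}
\end{theorem}

In (b) we have $\beta>1.009\,\beta_o(3,d)$, so the hardness persists at a fixed relative distance from the threshold.

\subsection{An overview of techniques}

When $d$ is much larger than $q$, each phase has defects at density about $1/q$, whereas a droplet of the wrong phase may cost only about $\ln(q)/d$ per vertex. The defects therefore have to be summed exactly, and the usual convergence criteria for polymer models are out of reach. We proceed in three steps.

First, we enlarge a droplet to a \emph{closed} set $D$ that absorbs its defects. On $D$ we compare the model with the Ising model found by Bencs, Borb\'enyi and Csikv\'ari~\cite{BBC}, whose external field vanishes at $\beta_o$. Flipping the Ising spins in $D$ cancels the contribution of the defects and shows that the droplet costs about $q^{-b(D)/d}$.

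Second, we count closed sets. The count in~\cite{CDF}, based on Karger's contraction algorithm, gives $d^{O(b/d)}$ sets with boundary $b$, which leads to the condition $q\ge d^c$. We weight each set by the probability that the droplet is connected, and use the random $2$-out contraction of Ghaffari, Nowicki and Thorup~\cite{GNT}. This gives $(\ln q)^{O(b/d)}$.

Third, we show that the resulting exponential tails are enough for an algorithm. A sequential monotone coupling, in the style of disagreement percolation~\cite{BM}, yields a contracting linear system for ratios of partition functions. The idea of obtaining deterministic algorithms from couplings is due to Moitra~\cite{Moi}. It was developed by Chen, Feng, Guo, Zhang and Zou~\cite{CFG}, who assume good couplings under arbitrary pinnings. We need control only under vertex deletion.

\subsection{Related work}

Jenssen, Keevash and Perkins~\cite{JKP} gave algorithms on $\eta$-expanders for $\beta\ge(4+2\ln(qd))/\eta$. Helmuth, Jenssen and Perkins~\cite{HJP} treated all temperatures under a strong small-set expansion condition, with $q$ at least exponential in $d$. We follow them in splitting the partition function into a disordered and an ordered part.

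Two recent papers concern other graph classes. Galanis and \v{S}tefankovi\v{c}~\cite{GS} sample at all temperatures, for every real $q>2$, on \emph{random} regular graphs. Narang~\cite{Nar} treats graphs of low threshold rank for $\beta$ above a large constant, which depends on $q$ and a spectral parameter but not on the degree. Neither result covers worst-case expanders near $\beta_o$.

\subsection{Organization}
Section~\ref{sec:prelim} states the general algorithm. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from it and two lemmas. These ingredients are proved in Sections~\ref{sec:alg}--\ref{sec:phases}, and Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

Write $e(A)$ for the number of edges of $G[A]$ and $\tau(A)$ for its number of spanning trees. If $G$ has maximum degree $d$, then
\begin{equation}\label{eq:trees}
\sum_{A\ni v,\ |A|=k}\tau(A)\le(ed)^{k-1},\qquad
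\sum_{F:\ (A,F)\text{ connected}}(e^\gamma-1)^{|F|}\le\tau(A)\gamma^{|A|-1}e^{\gamma e(A)}
\end{equation}
for all $\gamma>0$. The first bound is standard~\cite{BCKL}. For the second, choose a spanning tree of $F$ and use $e^\gamma-1\le\gamma e^\gamma$.

For $q\ge1$ the random cluster measure is stochastically increasing in $\beta$ and decreasing in $q$. It increases when edges are added or vertices are identified, and it is dominated by percolation with parameter $1-e^{-\beta}$. See~\cite[Chapter 3]{Gri}.

\subsection{Bond models}

In a \emph{bond model}, each edge of $G$ carries one or two bonds. A configuration on $U\subseteq V$ is a set $\omega$ of bonds with both ends in $U$. Its weight $W_U(\omega)$ is a product of positive factors, one for each component of $(U,\omega)$. Each factor is computable in polynomial time from its component alone, and all isolated vertices have the same factor. The model is \emph{monotone} if
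\[ W_U(\omega\cup\omega')\,W_U(\omega\cap\omega')\ge W_U(\omega)\,W_U(\omega'). \]
Let $\mu_U$ be the measure proportional to $W_U$, and let $A_v$ be the vertex set of the component of $v$. Let $\Xi_m(U)$ be the total weight of configurations whose components have at most $m$ vertices, and let $\mu_U^m$ be $\mu_U$ conditioned on this event. We use two facts.
\begin{itemize}
\item[(B1)] Reveal components of $\mu^m_U$ one at a time, choosing the next vertex adaptively. If the revealed components cover $X$, the rest has law $\mu^m_{U\setminus X}$.
\item[(B2)] In a monotone model, the probability under $\mu_U$ that a bond is present, given the states of some other bonds, increases with those states. Conditioning on a decreasing event lowers the probability of every increasing event~\cite[Chapter 2]{Gri}. For $U'\subseteq U$, the measure $\mu_{U'}$ arises from $\mu_U$ by such a conditioning.
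\end{itemize}

\subsection{Algorithms from exponential tails}

\begin{theorem}\label{thm:alg}
Fix $d$. Consider a monotone bond model on graphs of maximum degree $d$, and let $m=\lfloor n/6\rfloor$. Suppose that
\begin{equation}\label{eq:tail}
\mu^m_U(|A_v|\ge k)\le\tfrac12e^{-k/d}\qquad\text{for all }U\subseteq V,\ v\in U,\ k\ge2 .
\end{equation}
Then there are an FPTAS for $\Xi_m(V)$ and a polynomial-time sampling scheme for $\mu_V^m$.
\end{theorem}

\section{Algorithms at all temperatures}\label{sec:main}

Let $G\in\cG(d,\eps)$ with $n\ge24$. Put $m=\lfloor n/6\rfloor$ and $\bar q=\max\{q,q_0\}$. Terms $o(1)$ tend to zero as $q\to\infty$, uniformly in $d$ and $G$.

\subsection{The critical window}
Define
\[ y=1+\frac{x}{q-1},\qquad a=\frac{\beta-\ln y}{2},\qquad J=\frac{\beta+\ln y}{2},\qquad h=ad-\ln(q-1). \]
For $q>2$, the quantity $h$ increases with $\beta$ and vanishes at $\beta_o$. For large $q$, the \emph{window} $[\beta_-(q),\beta_+(q)]$ is the set of $\beta$ with $|h|\le1/d$. In the window, $r:=e^{2a}=((q-1)e^h)^{2/d}=O(q^{2/3})$ and $x=(r-1)/(1-r/(q-1))$. Hence $\ln y=O(r\ln r/q)=o(a)$, and
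\begin{equation}\label{eq:window}
\beta d=(2+o(1))\ln q .
\end{equation}

\subsection{Two bond models}
The \emph{free model} is the random cluster model on $G[U]$, with one bond on each edge. The \emph{wired model} has two bonds on each edge. With $\lambda=(q-1)e^{-\beta d}$, a configuration $(F_1,F_2)$ on $U$ has weight
\[ e^{-\beta d|U|}(q-1)^{c(F_1)}x^{|F_1|+|F_2|}(1+1/\lambda)^{i(F_1\cup F_2)}, \]
where $i$ counts isolated vertices. Since $c$ and $i$ are supermodular, both models are monotone for $q\ge2$. We distinguish them by superscripts $\f$ and $\w$.

To interpret the wired model, we color clusters as in~\cite{BGJ}. Contract $V\setminus U$ to one vertex and sample the random cluster model. Color the cluster of that vertex red. Color every other cluster red with probability $1/q$ and blue otherwise. Let $X$ be the set of blue vertices and $F_1$ the set of open edges in $X$. Let $F_2$ contain each edge of $G[X]$ independently with probability $1-e^{-\beta}$. The open red edges contribute a factor $e^\beta$ for each edge that avoids $X$, and $d|X|-e(X)$ edges meet $X$. So $(X,F_1,F_2)$ has probability proportional to
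\[ e^{-\beta d|X|}(q-1)^{c(X,F_1)}x^{|F_1|+|F_2|}. \]
Summing over the colors of the isolated vertices shows that $(F_1,F_2)$ has law $\mu^\w_U$. Given $(F_1,F_2)$, non-isolated vertices are blue, and isolated vertices are independently blue with probability $\lambda/(1+\lambda)$.

For $U=V$ nothing is contracted. Write $\PP$ for this experiment and $F$ for the set of all open edges. Let $\cD$ be the event that all clusters of $F$ have at most $m$ vertices. Let $\cO$ be the event that all components of $F_1\cup F_2$ have at most $m$ vertices. Then
\begin{equation}\label{eq:parts}
Z_G(q,\beta)\,\PP(\cD)=\Xi^\f_m(V),\qquad Z_G(q,\beta)\,\PP(\cO)=e^{\beta|E|}\,\Xi^\w_m(V).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Call $D\subseteq V$ \emph{closed} if every vertex outside $D$ has fewer than $4d/5$ neighbors in $D$. The smallest closed superset $\cl(A)$ of $A$ is obtained by adding offending vertices one at a time. Each addition lowers the boundary by at least $3d/5$, so
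\begin{equation}\label{eq:cl}
|\cl(A)|\le|A|+\frac{5b(A)}{3d}\le3|A| .
\end{equation}
The next two lemmas are proved in Sections~\ref{sec:tails} and~\ref{sec:phases}.

\begin{lemma}\label{lem:tails}
Let $q_0$ be large in terms of $\eps$. Consider the free model with $q\ge q_0$ and $\beta\le\beta_+(q)$, or the wired model with $q\ge2$ and $\beta\ge\beta_-(\bar q)$. For all $m'\ge1$, $U\subseteq V$, $v\in U$ and $k\ge2$,
\[ \mu_U^{m'}\bigl(|A_v|\ge k\text{ and }|\cl(A_v)|\le11n/12\bigr)\le\bar q^{\,-\eps/7}e^{-k/d}. \]
\end{lemma}

\begin{lemma}\label{lem:phases}
For $q,\beta$ as in Theorem~\ref{thm:main}, the law of $F$ is within $\ell_1$-distance $e^{-\Omega(n)}$ of
\[ \mathbf 1_{\beta\le\beta_+(\bar q)}\,\PP(F\in\cdot\,,\ \cD)+q\,\mathbf 1_{\beta\ge\beta_-(\bar q)}\,\PP(F\in\cdot\,,\ \cO). \]
The implied constant may depend on $d$ and $q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
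If $n$ is bounded or $\delta\le e^{-\Omega(n)}$, exhaustive enumeration takes polynomial time. Otherwise, Lemma~\ref{lem:phases} and~\eqref{eq:parts} show that
\[ \mathbf 1_{\beta\le\beta_+(\bar q)}\,\Xi^\f_m(V)+q\,\mathbf 1_{\beta\ge\beta_-(\bar q)}\,e^{\beta|E|}\,\Xi^\w_m(V) \]
approximates $Z_G(q,\beta)$ well enough. For $q<q_0$ only the second term is present, by~\eqref{eq:window}. A component with at most $m$ vertices has closure of size at most $n/2$, so Lemma~\ref{lem:tails} gives~\eqref{eq:tail} for each term that is present. Theorem~\ref{thm:alg} approximates these terms.

To sample, choose a term with probability proportional to its estimate and sample its bond model. In the wired case, color the isolated vertices as described above, and add to $F_1$ each edge between red vertices independently with probability $1-e^{-\beta}$.
\end{proof}

\section{A contracting recursion: Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

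Write $\Xi=\Xi_m$, and rescale so that isolated vertices have weight $1$. Let $w(A)$ be the total weight of the components with vertex set $A$, taken to be $0$ if $|A|>m$. For $u\in U$ we have
\[ \Xi(U)=\sum_{u\in A\subseteq U}w(A)\,\Xi(U\setminus A),\qquad r(U,u):=\frac{\Xi(U-u)}{\Xi(U)}=\mu_U^m(A_u=\{u\})\in[\tfrac12,1]. \]
Let $K$ be a large constant, and choose $R>K$ with $d^{K+1}e^{-(R-K)/d}\le e^{-K/d}$. We may assume $m\ge d^{R+1}$, as otherwise $n$ is bounded. Write $B_\rho$ for the ball of radius $\rho$ around $u$. In the next lemma the error terms have implied constants depending on $d$ but not on $K$.

\begin{lemma}\label{lem:identity}
Let $u\in U$, $W=U\cap B_R$ and $\hat r=r(W,u)$. Then $\hat r=(1+O(e^{-K/d}))\,r(U,u)$. Moreover, there are real numbers $\alpha_X$, indexed by the connected sets $X$ with $u\in X\subseteq U$ and computable in time $e^{O_K(|X|)}$, such that
\begin{gather}
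\Xi(U-u)=\hat r\,\Xi(U)+\sum_X\alpha_X\,\Xi(U\setminus X),\label{eq:id}\\
\sum_X|\alpha_X|\,e^{|X|/K}\,\Xi(U\setminus X)=O(e^{-K/(2d)})\,\Xi(U-u).\label{eq:rem}
\end{gather}
\end{lemma}

\begin{proof}
For $\rho\in\{K,R\}$, reveal the components that meet $U\setminus B_\rho$, and let $W'$ be the remaining set. By (B1), $r(U,u)=\EE[r(W',u)\mathbf 1_{u\in W'}]$. By (B2), $r(\cdot,u)$ is decreasing on sets of size at most $m$. Thus~\eqref{eq:tail} gives
\[ r(U,u)\ge(1-e^{-\rho/d})\,r(U\cap B_\rho,u). \]
For $\rho=R$ we have $W'\supseteq U\cap B_K$ except with probability $e^{-K/d}$, so $r(U,u)\le r(U\cap B_K,u)+e^{-K/d}$. Combining this with the lower bound, applied to $(U,R)$ and to $(W,K)$, proves the first claim.

Now couple $\omega^+\sim\mu_W$ and $\omega^-\sim\mu_{W-u}$, regarding the bonds at $u$ as absent in $\omega^-$. Explore the $\omega^+$-component of $u$. At each step take the first unrevealed bond touching a vertex reached so far, and reveal it in both configurations using a common uniform random number. By (B2), the revealed states satisfy $\omega^-\le\omega^+$. Stop with \emph{success} when the component is complete, and with \emph{failure} as soon as $K+1$ vertices have been reached. The result is a transcript $\sigma=(\sigma^+,\sigma^-)$ with a set $V(\sigma)$ of reached vertices.

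The probability of $\sigma$ is $\kappa(\sigma)\mu_{W-u}(\sigma^-)$, where $\kappa(\sigma)$ is the product, over the steps, of the probability of the upper state given the lower state and the past. These conditional probabilities define a randomized procedure that queries bonds of $\omega^-$ and outputs $\sigma$. It can be run on \emph{any} configuration $\omega^-$ on $U-u$, and so
\[ \sum_\sigma\kappa(\sigma)\,\mathbf 1[\omega^-\text{ agrees with }\sigma^-]=1 . \]
Multiply by the weight of $\omega^-$ and sum over the configurations counted by $\Xi(U-u)$.

If $\sigma$ is a success with $V(\sigma)=A$, then $\sigma^-$ specifies all bonds touching $A$, and those leaving $A$ are absent. So $\sigma$ contributes $\kappa(\sigma)w(\sigma^-)\Xi(U\setminus A)$, where $w(\sigma^-)$ is the weight of $\sigma^-$ on $A-u$. Computing the probability of success with $V(\sigma)=A$ in the coupling on $W$ in two ways gives
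\[ \sum_{\sigma}\kappa(\sigma)w(\sigma^-)\frac{\Xi(W\setminus A)}{\Xi(W-u)}=w(A)\frac{\Xi(W\setminus A)}{\Xi(W)}, \]
where the sum is over these successes. That is, $\sum_\sigma\kappa(\sigma)w(\sigma^-)=\hat r\,w(A)$. Therefore
\begin{equation}\label{eq:split}
\Xi(U-u)=\hat r\,\Xi(U)-\hat r\sum_{|A|>K}w(A)\,\Xi(U\setminus A)+\Xi(U-u)\sum_{\sigma\text{ failure}}\kappa(\sigma)\,\mu^m_{U-u}(\sigma^-).
\end{equation}
Let $X$ consist of $u$ and the $\omega^-$-components that meet $V(\sigma)$. Grouping the last term by the value of $X$ writes it as a combination of the numbers $\Xi(U\setminus X)$. The coefficients are found by enumerating configurations on $X$. This proves~\eqref{eq:id}.

By~\eqref{eq:tail}, the middle term of~\eqref{eq:split} contributes $O(e^{-K/d})\,\Xi(U-u)$ to~\eqref{eq:rem}. The last term contributes $\Xi(U-u)\,\EE[e^{|X|/K}\mathbf 1_{\text{failure}}]$, where the procedure is run on $\omega^-\sim\mu^m_{U-u}$. By~\eqref{eq:split} itself, the probability of failure is
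\[ 1-\frac{\hat r}{r(U,u)}\,\mu^m_U(|A_u|\le K)=O(e^{-K/d}). \]
Each vertex of $V(\sigma)$ is chosen using only independent randomness and bonds that touch earlier vertices. Hence (B1) and~\eqref{eq:tail} give $\EE e^{2|X|/K}\le(1+O(1/K))^{K+1}=O(1)$. The Cauchy--Schwarz inequality now gives~\eqref{eq:rem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Fix $v\in U$. For $S$ empty, or a connected subset of $U$ containing $v$, put $z_S=\Xi(U\setminus S)/\Xi(U)$. For nonempty $S$, choose $u\in S$ such that $S-u$ is again such a set. Lemma~\ref{lem:identity}, applied to $U\setminus(S-u)$, gives an equation
\[ z_S=\hat r_S\,z_{S-u}+\sum_X\alpha_{S,X}\,z_{S\cup X}. \]
Iterate these equations from $\hat z=0$, keeping $\hat z_\emptyset=1$ and keeping $\hat z_S=0$ for $|S|>M$. Let $\Delta=\max_S e^{-|S|/K}|\hat z_S-z_S|/z_S$, so that initially $\Delta\le1$. Sets with $|S|>M$ contribute at most $e^{-M/K}$ to $\Delta$. After one iteration, every other set contributes at most
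\[ \bigl((1+O(e^{-K/d}))e^{-1/K}+O(e^{-K/(2d)})\bigr)\Delta\le e^{-1/(2K)}\Delta, \]
if $K$ is large enough. After $2M$ iterations we thus have $\Delta\le e^{-M/K}$. By~\eqref{eq:trees} the computation takes time $e^{O(M)}$. Taking $M=O(\ln(n/\delta))$ gives $r(U,v)=z_{\{v\}}$ with relative error $(\delta/n)^2$.

A telescoping product of these ratios approximates $\Xi(V)$. To sample, repeatedly pick a vertex $v$ of the remaining set $U$, and choose its component with probability proportional to its weight times the estimate of $\Xi(U\setminus A_v)/\Xi(U)$. By~\eqref{eq:tail}, it suffices to consider components with $O(\ln(n/\delta))$ vertices.
\end{proof}

\section{Enumerative results}\label{sec:enum}

Fix a vertex $v$. For a closed set $D\ni v$, let $c_p(D)$ be the probability that the cluster $A$ of $v$, in $p$-percolation on $G[D]$, satisfies $\cl(A)=D$.

\begin{lemma}\label{lem:enum}
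Let $G$ be any $d$-regular graph, let $t\ge1$ and let $2/d\le p\le1$. The sum of $c_p(D)$ over all closed $D\ni v$ with $|D|\le td$ and $b(D)\le td$ is at most $(pd)^{O(t)}$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Let every vertex send two arcs to independent uniformly random neighbors, and call the components of the resulting undirected graph \emph{blocks}. Independently for each block, either keep it or split it into singletons, each with probability $1/2$. Let $\Pi$ be the resulting partition of $V$. Say that $\Pi$ \emph{fits} $D$ if $D$ is a union of at most $82t$ parts.

\emph{Each $D$ in the sum is fitted with probability $e^{-O(t)}$.} Repeatedly remove from $D$ a vertex with fewer than $d/4$ neighbors in the current set, ending with a possibly empty set $D_0$. Each removal lowers the boundary by at least $d/2$, so $|D\setminus D_0|\le2t$ and $b(D_0)\le td$. Since $D$ is closed, every vertex of $G$ meets at most $4d/5$ boundary edges of $D_0$. Using $1-s\ge e^{-5s}$ for $0\le s\le4/5$, we see that with probability at least $e^{-20t}$ no arc crosses this boundary. Condition on this event.

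Each arc from $D_0$ is now uniform over at least $d/4$ choices. Explore the set reachable along arcs from some $u\in D_0$. If it has exactly $j$ vertices, then $j+1$ of the first $2j$ arcs land on vertices already found. This has probability at most $4^j(4j/d)^{j+1}$, which is at most $2^{-j}\cdot4j/d$ for $j\le d/32$. So the reciprocal of the size of the block of $u$ has mean at most $8/d+32/d$. Summing over $u$, with probability at least $1/2$ the set $D_0$ consists of at most $80t$ blocks. With probability at least $2^{-82t}$ these are kept and the blocks meeting $D\setminus D_0$ are split. Then $\Pi$ fits $D$.

\emph{Counting for fixed $\Pi$.} Suppose that $\Pi$ fits $D$. Let $\rho(D)$ be the probability that $(1/d)$-percolation on $G[D]$ connects all parts in $D$. We claim that
\[ \rho(D)\ge(10pd)^{-82t}c_p(D). \]
Take a $p$-percolation with $\cl(A)=D$, and retain each open edge with probability $1/(2pd)$. The parts that meet $A$ are connected by a tree of open edges, and each of its edges is retained with that probability. Now add an independent $1/(2d)$-percolation. In a part disjoint from $A$, consider the vertex added first when forming $\cl(A)$. It has at least $4d/5$ edges to $A$ or to vertices added earlier, and all of them lead to other parts. One of them is open with probability at least $1/5$, independently for different parts. If all these events occur, then all parts are connected. The union of the two percolations is dominated by $(1/d)$-percolation, which proves the claim.

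In $(1/d)$-percolation on $G$ with the parts of $\Pi$ contracted, the cluster of $v$ equals $D$ with probability $\rho(D)(1-1/d)^{b(D)}\ge e^{-2t}\rho(D)$. These events are disjoint. So the sum of $c_p(D)$ over the sets fitted by $\Pi$ is at most $e^{2t}(10pd)^{82t}$. Averaging over $\Pi$ completes the proof.
\end{proof}

\section{Droplet estimates: Proof of Lemma~\ref{lem:tails}}\label{sec:tails}

In Sections~\ref{sec:ising}--\ref{sec:dis}, $q$ is large and $\beta$ lies in the window. Constants $C$ depend only on $\eps$. Write $Z(U)=Z_{G[U]}(q,\beta)$ and $Z'(U)=Z_{G[U]}(q-1,\beta)$.

\subsection{Comparison with an Ising model}\label{sec:ising}

Give red clusters weight $1$ and blue clusters weight $q-1$. The colored configurations on $G[U]$ with blue set $X$ have total weight $e^{\beta e(U\setminus X)}Z'(X)$. Following~\cite{BBC}, we compare this with
\[ I_U(X)=e^{\beta e(U\setminus X)}y^{e(X)}(q-1)^{|X|}. \]
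Adding an edge multiplies $Z'$ by at least $y$, so $Z(U)\ge I(U):=\sum_XI_U(X)$.

Call a connected set $A$ \emph{thin} if $e(A)\le d(|A|-1)/4$, and \emph{thick} otherwise. Thick sets have more than $d/2$ vertices. Put $\xi=q^{-\eps/8}$.

\begin{lemma}\label{lem:compare}
Let $M_U(X)$ be the weight of the colored configurations on $G[U]$ in which the thin blue clusters have union $X$, and the thick blue clusters cover at most $\xi|U|$ vertices. Then $M_U(X)\le e^{o(|U|/d)}I_U(X)$.
\end{lemma}

\begin{proof}
First consider the configuration on $X$. Forests on a set $X'\subseteq X$ have total weight at most $(q-1)^{|X'|}y^{e(X)}$. As in~\eqref{eq:trees}, the connected graphs on a $k$-vertex set $A$ that contain a cycle have $\sum_Fx^{|F|}\le\tau(A)\beta^ke(A)e^{\beta e(A)}$. So the weight on $X$ is at most $(q-1)^{|X|}y^{e(X)}$ times
\[ \exp\Bigl(\beta|X|\sum_{k\ge3}k^2\Bigl(\frac{e\beta d\,e^{\beta d/4}}{q-1}\Bigr)^{k-1}\Bigr)=e^{o(|U|/d)}, \]
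by~\eqref{eq:trees} and~\eqref{eq:window}.

On $U\setminus X$, the edge sets have total weight $e^{\beta e(U\setminus X)}$. Each has at most $2|U|/d$ thick clusters, of which at most $j=2\xi|U|/d$ are blue. Since $(q-1)^i\le q^{2j-i}$ for $i\le j$, the colorings contribute at most $q^{2j}(1+1/q)^{2|U|/d}=e^{o(|U|/d)}$.
\end{proof}

For $S\subseteq D\subseteq V$, let $\partial S$ be the number of edges from $S$ to $V\setminus D$. Put
\[ I^\w_D(X)=I_D(X)\,e^{\beta\partial(D\setminus X)},\qquad I^\w(D)=\sum_XI_D^\w(X). \]
As above, $I^\w(D)$ is a lower bound on the partition function with $V\setminus D$ contracted to one red vertex. Let $\ell$ be the number of edges between $X$ and $D\setminus X$. Substituting $2e(S)=d|S|-\ell-\partial S$ for $S=X$ and $S=D\setminus X$ gives the spin-flip identity
\begin{equation}\label{eq:flip}
I^\w_D(X)=I_D(D\setminus X)\exp\bigl(h(|D|-2|X|)+J\,\partial(D\setminus X)+a\,\partial X\bigr).
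\end{equation}

\subsection{Admissible sets}
Call $D$ \emph{admissible} if it is closed and $2\le|D|\le11n/12$, and write $t=b(D)/d$. By~\eqref{eq:exp},
\[ t\ge1+\eps\qquad\text{and}\qquad|D|\le11td/\eps . \]
We have $a\le J=\beta-a$, $|h||D|\le11t/\eps$ and $ad\ge\ln q-1$. Hence~\eqref{eq:flip} yields
\begin{equation}\label{eq:tension}
\frac{I(D)}{I^\w(D)}\le(C/q)^t\qquad\text{and}\qquad e^{-\beta b(D)}\frac{I^\w(D)}{I(D)}\le(C/q)^t .
\end{equation}

Call $Y\subseteq D$ a \emph{defect set} if $\cl(D\setminus Y)=D$. In the order in which the closure is formed, each vertex of $Y$ has at most $d/5$ neighbors that come later in $Y$ or lie outside $D$. Thus every connected $B\subseteq Y$ is thin and is also \emph{light}, meaning that $e(B)+\partial B\le d|B|/5$. Using $e^{\beta\partial B}-1\le\beta e^{\beta\partial B}\sum_{u\in B}\partial\{u\}$ with~\eqref{eq:trees} and~\eqref{eq:window}, we obtain
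\begin{multline}\label{eq:light}
\sum_{B\subseteq D\text{ light}}\tau(B)(2\beta)^{|B|-1}q^{-0.9|B|}e^{2\beta e(B)}(e^{\beta\partial B}-1)\\
\le\beta\,b(D)\sum_{k\ge1}(2e\beta d)^{k-1}\bigl(q^{-0.9}e^{2\beta d/5}\bigr)^k\le t .
\end{multline}

Finally, in either model and for any parameters with $q\ge2$,
\begin{equation}\label{eq:local}
\mu_U^{m'}(\cl(A_v)=D)\le\mu_D(\cl(A_v)=D).
\end{equation}
To see this, reveal the components that meet $U\setminus D$. If they contain $v$, the event fails. Otherwise the rest is $\mu_D$ conditioned on a decreasing event. The event $\cl(A_v)=D$ is increasing for configurations on $D$, because $D$ is closed. So (B2) applies.

\subsection{The disordered phase}\label{sec:dis}

\begin{lemma}\label{lem:dis}
Let $D$ be admissible. In the colored random cluster model on $G[D]$, the blue set is a defect set with probability at most $(C/q)^t$.
\end{lemma}

\begin{proof}
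All clusters in a defect set $Y$ are thin. By Lemma~\ref{lem:compare}, the weight of the blue set $Y$ is therefore at most
\[ C^tI_D(Y)=C^te^{-\beta b(D)}I_D^\w(Y)\,e^{\beta\partial Y}. \]
Now
\[ I^\w_D(Y)=e^{\beta(e(D)+b(D))}\lambda^{|Y|}\sum_{F\subseteq E(G[Y])}(e^{2J}-1)^{|F|}. \]
Expand $e^{\beta\partial Y}=\prod_B\bigl(1+(e^{\beta\partial B}-1)\bigr)$ over the components $B$ of $(Y,F)$. Fix the components that take the second term, and sum freely over everything else, which gives at most $I^\w(D)$. The fixed components are light, $\lambda\le q^{-0.9}$ and $J\le\beta$. So~\eqref{eq:trees} and~\eqref{eq:light} show that
\[ \sum_{Y\text{ defect set}}I^\w_D(Y)\,e^{\beta\partial Y}\le e^tI^\w(D). \]
Divide by $Z(D)\ge I(D)$ and apply~\eqref{eq:tension}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails} for the free model]
By~\eqref{eq:local}, it suffices to bound the sum of $\mu^\f_D(\cl(A_v)=D)$ over admissible $D\ni v$ with $|D|\ge k$. These probabilities increase with $\beta$, so we may assume that $\beta$ is in the window. Put $p=\min\{1,2\beta\}$.

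The cluster $A_v$ is red with probability $1/q$. If it is red and $\cl(A_v)=D$, then the blue set is a defect set. Given the colors, the open red edges are dominated by $p$-percolation. Hence
\begin{equation}\label{eq:factor}
\mu^\f_D(\cl(A_v)=D)\le q\,(C/q)^t\,c_p(D).
\end{equation}
For $s\in\{1+\eps,2+\eps,\dots\}$, consider the sets with $s\le t<s+1$. We have $2\le pd\le5\ln q$ and $q^{1-s}\le q^{-3\eps s/4}$. By Lemma~\ref{lem:enum}, these sets contribute at most
\[ q\,(C/q)^s(5\ln q)^{Cs}\le q^{-\eps s/2}. \]
If $|D|\ge k$, then $s\ge\max\{1,\eps k/(11d)-1\}\ge\frac13(1+\eps k/(11d))$. The total is therefore at most $2q^{-\eps/6}q^{-\eps^2k/(66d)}\le q^{-\eps/7}e^{-k/d}$.
\end{proof}

\subsection{The ordered phase}

\begin{lemma}\label{lem:ord}
Let $q\ge q_0$, let $\beta$ be in the window, and let $D$ be admissible. In the random cluster model with $V\setminus D$ contracted, let $Y$ be the set of vertices of $D$ connected to the contracted vertex. Then $Y$ is a defect set with probability at most $(C/q)^t$.
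\end{lemma}

\begin{proof}
A cluster $B$ of the open edges inside $D$ has weight $q$ if it is not attached to the contracted vertex, and weight $e^{\beta\partial B}-1$ if it is. On our event all attached clusters are light. Since $Z(D\setminus Y)\le q^{-|Y|}Z(D)$, the bounds~\eqref{eq:trees} and~\eqref{eq:light} show that the event has weight at most $e^tZ(D)$.

Every subset of $D$ has its closure inside $D$. So the free case of Lemma~\ref{lem:tails} gives $\mu_D^\f(|A_u|\ge2)\le q^{-\eps/7}$ for all $u\in D$. By Markov's inequality, with probability at least $1/2$ the thick clusters cover at most $\xi|D|$ vertices. Lemma~\ref{lem:compare} then gives $Z(D)\le2\sum_XM_D(X)\le C^tI(D)$. Divide by $I^\w(D)$ and apply~\eqref{eq:tension}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails} for the wired model]
For fixed $\beta$, the function $h$ is continuous in $q$ and tends to $-\infty$. As $\beta\ge\beta_-(\bar q)$, there is therefore some $q'\ge\bar q$ whose window contains $\beta$.

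Let $D$ be admissible. If $\cl(A_v)=D$ in the wired model on $D$, then $|A_v|\ge2$, so $A_v$ is blue. Hence the set $Y$ of Lemma~\ref{lem:ord} is a defect set. This last event is decreasing in the random cluster configuration, so its probability does not fall when $q$ is replaced by $q'$. Consequently the blue set has closure $D$ with probability at most $(C/q')^t$.

Given the blue set, $F_1$ is a random cluster configuration with parameter $q-1\ge1$. So $F_1\cup F_2$ is dominated by $p$-percolation with $p=\min\{1,2\beta\}$, and
\[ \mu^\w_D(\cl(A_v)=D)\le(C/q')^t\,c_p(D). \]
Use~\eqref{eq:local} and sum as after~\eqref{eq:factor}, with $q'$ in place of $q$.
\end{proof}

\section{Typical structure: Proof of Lemma~\ref{lem:phases}}\label{sec:phases}

Let $\cL$ be the event that some cluster has more than $5n/6$ vertices. On $\cL$, the event $\cO$ holds exactly when that cluster is red. Hence, for all parameters,
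\begin{equation}\label{eq:giant}
\PP(F\in\cdot\,,\ \cL)=q\,\PP(F\in\cdot\,,\ \cL\cap\cO).
\end{equation}

\begin{lemma}\label{lem:three}
Let $q\ge q_0$ and let $\beta$ be in the window. Then
\begin{enumerate}
\item[(i)] $\PP(\cD^c\cap\cL^c)\le qe^{-n}+ne^{-n/(6d)}$;
\item[(ii)] $\PP(\cD)\le2e^{-n/(3d)}$ at $\beta=\beta_+$, and $\PP(\cO)\le2e^{-n/(3d)}$ at $\beta=\beta_-$;
\item[(iii)] $\PP(\cD\cap\cO)=e^{-\Omega(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A set $A$ is a cluster with probability at most
\[ q^{1-|A|}e^{\beta e(A)}\le q\exp\bigl(o(n\ln q)-\beta b(A)/2\bigr). \]
A union bound over all $2^n$ sets shows that, except with probability $qe^{-n}$, every cluster has $b(A)\le dn/20$. If such a cluster has $m<|A|\le5n/6$, then $|\cl(A)|\le11n/12$ by~\eqref{eq:cl}. Now apply Lemma~\ref{lem:tails} with $m'=n$.

(ii) Let $\beta=\beta_+$ and condition on $\cD$. By Lemma~\ref{lem:tails} and Markov's inequality, with probability at least $1/2$ all but $\xi n$ vertices are blue singletons. Lemma~\ref{lem:compare} and~\eqref{eq:flip} with $D=V$ give
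\[ Z(V)\,\PP(\cD)\le2e^{o(n/d)}\sum_{|X|\ge3n/4}I_V(X)\le2e^{o(n/d)}e^{-n/(2d)}I(V)\le2e^{-n/(3d)}Z(V). \]
Now let $\beta=\beta_-$ and condition on $\cO$. Each vertex is blue with probability at most $q^{-\eps/7}+\lambda$, so with probability at least $1/2$ there are at most $\xi n$ blue vertices. The same computation applies, with the sum over $|X|\le n/4$.

(iii) Under $\PP(\cdot\mid\cD)$, call the red vertices \emph{marked}. Under $\PP(\cdot\mid\cO)$, call the blue vertices marked. One of the two colors covers half of $V$. So it suffices to show, in each case, that the number $N$ of marked vertices is at least $n/2$ with probability $e^{-\Omega(n)}$.

Choose independent uniformly random vertices $v_1,\dots,v_j$, and reveal their components and colors in turn in the corresponding bond model. By (B1) and Lemma~\ref{lem:tails}, an unrevealed vertex is marked with conditional probability at most $1/8$. So each $v_i$ is marked with conditional probability at most $1/4$, as long as at most $n/8$ vertices have been revealed. Each new component $A$ satisfies $\EE e^{|A|/(2d)}\le C_d$ conditionally, for a constant $C_d$. Hence
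\[ \EE(N/n)^j\le4^{-j}+C_d^{\,j}e^{-n/(16d)} . \]
Apply Markov's inequality with $j=\lceil cn\rceil$ for a small $c=c(d)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phases}]
In the window, parts (i) and (iii) show that $\cD$ and $\cL$ cover all but $e^{-\Omega(n)}$ of the probability, and that $\PP(\cO\setminus\cL)=e^{-\Omega(n)}$. As $\cD$ and $\cL$ are disjoint, the claim follows from~\eqref{eq:giant}.

If $\beta<\beta_-$, then $\PP(\cD^c)$ is at most its value at $\beta_-$. That value is $e^{-\Omega(n)}$ by (i), (ii) and~\eqref{eq:giant}. If $\beta>\beta_+(\bar q)$, then $\PP(\cL^c)$ is at most its value at the parameters $(\bar q,\beta_+(\bar q))$. That value is $e^{-\Omega(n)}$ by (i) and (ii), and we conclude with~\eqref{eq:giant}.
\end{proof}

The bounds in (i) and (ii) are uniform in $d$, and $\beta_+-\beta_-=O(d^{-2})$. So they also apply to the $d$-dimensional hypercube with $q\ge q_0$ fixed and $d\to\infty$. There, with high probability, the largest cluster has at most $n/6$ vertices for $\beta\le\beta_o-O(d^{-2})$, and more than $5n/6$ vertices for $\beta\ge\beta_o+O(d^{-2})$.

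\section{Hardness: Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We build an expander that stays disordered slightly above $\beta_o$, and attach a hard instance to it at distant points. In both cases $\beta>\beta_o(q,d-3)$. In (a) this follows from~\eqref{eq:window}, and in (b) from $d\,\beta_o(3,d-3)\to4\ln2<2.8$. By~\cite{GSVY}, it therefore suffices to approximate the partition function on graphs of maximum degree $d-3$.

\subsection{The construction}
A \emph{gadget} is a graph with $\ell$ dangling edges that bring all its degrees to $d$. In case (a), let $\ell$ be the least even integer with $\ell\ge\eta(d+1)$, and take $K_{d+1}$ minus a matching of size $\ell/2$. In case (b), take $K_{d-1}$, so that $\ell=2(d-1)$. In both cases, at least $\eta|B|$ edges leave each subset $B$ of a gadget, counting dangling edges.

Let $g=\lfloor d/4\rfloor$. The \emph{core} is a $(d-g)$-regular graph whose order is a large multiple of $\ell$ and whose second eigenvalue is at most $2\sqrt d+1$. Such graphs can be constructed in polynomial time~\cite{Alo}. At least $0.3d|A|$ core edges leave each set $A$ containing at most half of the core. Split the core into groups of $\ell$ vertices. Attach $g$ gadgets to each group, matching the dangling edges of each gadget with the vertices of the group. This gives a $d$-regular graph $G_0$.

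Let $H$ be a graph whose degrees are odd and at most $d-2$, and let $N=\sum_u(d-\deg u)/2$. Choose $N$ core edges at pairwise distance at least $\rho$ in $G_0$, which is possible for a core of order $Nd^{O(\rho)}$. Subdivide these edges, and call the new graph $G^*$ and the set of new vertices $T$. Identify each vertex $u$ of $H$ with $(d-\deg u)/2$ vertices of $T$, using each vertex of $T$ once, and add the edges of $H$. The result is a $d$-regular graph $G(H)$.

This graph is an $\eta$-expander. Indeed, after taking complements we may suppose that $A$ contains at most half of the core. Let $A_0$ be its part in the core and $A_1=A\setminus A_0$. At least $\eta|A_1|$ edges leave $A_1$, and at most $(g+1)|A_0|$ of them go to $A_0$. So
\[ b(A)\ge\eta|A_1|+(0.3d-g-2)|A_0|\ge\eta|A| . \]

\begin{lemma}\label{lem:decay}
In the random cluster model on $G(H)$, the probability that the open edges of $G^*$ contain a path of $G^*$ between two distinct vertices of $T$ is $O(Ne^{-\Omega(\rho)})$.
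\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an instance of maximum degree $d-3$. Add a leaf at each vertex of even degree; each leaf multiplies the partition function by $q+x$. Let $H$ consist of $d-1$ copies of the resulting graph. Then $d-1$ divides $N$. A matching $H_0$ with $N/(d-1)$ edges has the same value of $N$, so we can build $G(H)$ and $G(H_0)$ from the same $G^*$.

The configurations on $G(H)$ with no path as in Lemma~\ref{lem:decay} have total weight
\[ Z_H(q,\beta)\sum_{F}q^{c(F)-N}x^{|F|}, \]
where $F$ runs over the edge sets of $G^*$ that join no two vertices of $T$. This sum does not depend on $H$. Taking $\rho=O(\ln(N/\delta))$, we get graphs of polynomial size with
\[ Z_{G(H)}/Z_{G(H_0)}=(1+O(\delta))\,Z_H/Z_{H_0}. \]
Since $Z_{H_0}$ is explicit, an FPRAS on $d$-regular $\eta$-expanders gives one for the original instance.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:decay}}
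By monotonicity we may work in $G^*$ with all of $T$ identified to one vertex. Fix an end $w$ of a subdivided edge. It suffices to show that $w$ is joined to distance $\rho/2$, by an open path avoiding $T$, with probability $O(e^{-\Omega(\rho)})$.

\emph{Case (a).} Contract every gadget to a vertex, which only increases the measure. Let a set $A$ consist of $i$ core vertices and $j$ contracted gadgets, and put $\gamma=(1-\eta)/2$. Then
\[ e(A)\le\frac{(d-g)i}{2}+\min\{gi,\ell j\}\le\frac{(d-\gamma g)i}{2}+\frac{(1+\gamma)\ell j}{2}\le(1-c)\frac{d|A|}{2} \]
for some $c=c(\eta)>0$, since $(1+\gamma)\eta<1$. This is the constant $c$ in Theorem~\ref{thm:hard}. At most $|A|$ edges join $A$ to $T$. By~\eqref{eq:trees}, the cluster of $w$ among the edges avoiding $T$ has $k$ vertices with probability at most
\[ q\bigl(e\beta d\cdot e^{\beta+(1-c)\beta d/2}/q\bigr)^k\le q\,2^{-k} \]
for large $q$ and $d$. Reaching distance $\rho/2$ requires $k=\Omega(\rho)$.

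\emph{Case (b).} Conditioning the two edges at the subdivision vertex next to $w$ to be closed changes the probability by a bounded factor. Let $\Lambda$ consist of the core vertices and the whole gadgets that meet the ball of radius $\rho/3$ around $w$. By monotonicity we may then work in $G_0$ with the complement of $\Lambda$ contracted to a vertex $o$. Put $\pi_u=\PP(u\leftrightarrow o)$, with $\pi_u=1$ outside $\Lambda$.

Let $f(s)=(e^s-1)/(e^s+2)$. For $s\ge0$ we have $f(s)\le s/2.7$, because the Taylor series gives
\[ s(e^s+2)-2.7(e^s-1)\ge0.05\,s\,(6-7s+s^2+s^3)\ge0 . \]
Let $u\in Q\subseteq\Lambda$. Call an edge \emph{special} if it joins $Q$ to a vertex that is connected to $o$ by open edges avoiding $Q$. Condition on all edges that are not special. If the cluster of $u$ among those edges meets $j$ special edges, then $u\leftrightarrow o$ with probability $f(\beta j)\le\beta j/2.7$. Let $\PP_Q$ be the model with everything outside $Q$ contracted. It dominates the conditional law given the edges avoiding $Q$, and so
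\begin{equation}\label{eq:simon}
\pi_u\le\frac{\beta}{2.7}\sum_{i\in Q}\PP_Q(i\leftrightarrow u)\sum_{z\sim i,\ z\notin Q}\pi_z .
\end{equation}

Let $Q$ be a gadget. The Potts measure corresponding to $\PP_Q$ is exchangeable, and it has bounded density with respect to the three-color Curie--Weiss--Potts model at inverse temperature $2.8$. As $d\to\infty$, the color frequencies in that model concentrate on the permutations of $(1+2\theta,1-\theta,1-\theta)/3$, where $\theta\ge0$ solves $\theta=f(2.8\theta)$; see~\cite{EW}. We have $\theta<0.6$, since $f$ is concave on $[\ln2,\infty)$, $f(1.4)>0.5$ and $f(1.68)<0.6$. Two distinct vertices $i,u\in Q$ therefore have the same color with probability tending to $(1+2\theta^2)/3$. Equivalently, $\PP_Q(i\leftrightarrow u)\to\theta^2<0.36$.

As $(2.8/2.7)\cdot2\cdot0.36<0.75$, inequality~\eqref{eq:simon} shows for large $d$ that $\pi_u$ is at most $0.75$ times the maximum of $\pi$ over the core vertices adjacent to $Q$. Now apply~\eqref{eq:simon} with $Q=\{u\}$, where $u$ is a core vertex that lies in $\Lambda$ along with its adjacent gadgets. This gives
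\[ \pi_u\le\frac{2.8}{2.7}\cdot\frac{d-g+0.75g}{d}\max_z\pi_z\le0.98\max_z\pi_z , \]
where $z$ ranges over the core vertices within distance $3$ of $u$. Iterating gives $\pi_w=O(e^{-\Omega(\rho)})$. \qed

\section{Conclusion}

Our results leave two ranges of parameters open. The first is expansion exactly $1$ in graphs with triangles. The second is small $q$ at inverse temperatures of order $1/d$. Theorem~\ref{thm:hard}(b) shows that expansion $2$ is not always enough there, but we do not know whether every $q\ge3$ has a constant $\eta(q)$ for which $\eta(q)$-expanders are tractable at all temperatures. Our droplet estimates use large $q$ and do not decide this. It would also be interesting to make the exponent in the running time independent of $d$.

\begin{thebibliography}{GSVY16}

\bibitem[Alo21]{Alo} N.~Alon. Explicit expanders of every degree and size. \emph{Combinatorica} 41, 2021.

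\bibitem[BBC23]{BBC} F.~Bencs, M.~Borb\'enyi and P.~Csikv\'ari. Random cluster model on regular graphs. \emph{Comm. Math. Phys.} 399, 2023.

\bibitem[BCKL13]{BCKL} C.~Borgs, J.~Chayes, J.~Kahn and L.~Lov\'asz. Left and right convergence of graphs with bounded degree. \emph{Random Structures Algorithms} 42, 2013.

\bibitem[BGJ96]{BGJ} B.~Bollob\'as, G.~Grimmett and S.~Janson. The random-cluster model on the complete graph. \emph{Probab. Theory Related Fields} 104, 1996.

\bibitem[BM94]{BM} J.~van den Berg and C.~Maes. Disagreement percolation in the study of Markov fields. \emph{Ann. Probab.} 22, 1994.

\bibitem[CDF+22]{CDF} C.~Carlson, E.~Davies, N.~Fraiman, A.~Kolla, A.~Potukuchi and C.~Yap. Algorithms for the ferromagnetic Potts model on expanders. FOCS 2022; arXiv:2204.01923.

\bibitem[CFG+24]{CFG} X.~Chen, W.~Feng, H.~Guo, X.~Zhang and Z.~Zou. Deterministic counting from coupling independence. arXiv:2410.23225.

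\bibitem[EW90]{EW} R.~S.~Ellis and K.~Wang. Limit theorems for the empirical vector of the Curie--Weiss--Potts model. \emph{Stochastic Process. Appl.} 35, 1990.

\bibitem[GNT20]{GNT} M.~Ghaffari, K.~Nowicki and M.~Thorup. Faster algorithms for edge connectivity via random $2$-out contractions. SODA 2020; arXiv:1909.00844.

\bibitem[Gri06]{Gri} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem[G\v{S}26]{GS} A.~Galanis and D.~\v{S}tefankovi\v{c}. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416.

\bibitem[G\v{S}VY16]{GSVY} A.~Galanis, D.~\v{S}tefankovi\v{c}, E.~Vigoda and L.~Yang. Ferromagnetic Potts model: refined \#BIS-hardness and related results. \emph{SIAM J. Comput.} 45, 2016.

\bibitem[HJP20]{HJP} T.~Helmuth, M.~Jenssen and W.~Perkins. Finite-size scaling, phase coexistence, and algorithms for the random cluster model on random graphs. arXiv:2006.11580.

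\bibitem[JKP20]{JKP} M.~Jenssen, P.~Keevash and W.~Perkins. Algorithms for \#BIS-hard problems on expander graphs. \emph{SIAM J. Comput.} 49, 2020.

\bibitem[Moi19]{Moi} A.~Moitra. Approximate counting, the Lov\'asz local lemma, and inference in graphical models. \emph{J. ACM} 66, 2019.

\bibitem[Nar26]{Nar} I.~Narang. The C-3PO framework: algorithms for \#BIS-hard problems on graphs with low threshold rank or high girth. arXiv:2610.42011.

\end{thebibliography}
\end{document}
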